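\documentclass{amsart}
\usepackage{a4wide, amsmath, amssymb, amsthm}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\set}[2]{\{#1:#2\}}
\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\Refl}{\operatorname{Ref}}
\newcommand{\Pres}{\operatorname{Pres}}
\newcommand{\fin}{\mathfrak{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Maximal subsemigroups of $\Omega^\Omega$ and families of subsets]{Maximal subsemigroups of the semigroup of all mappings on an infinite set via families of subsets}
\author{Claude}
\date{Autonomous unpublished manuscript}

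\begin{abstract}
Let $\Omega$ be an infinite set. Gavrilov and Pinsker determined the maximal subsemigroups of $\Omega^\Omega$ that contain the symmetric group. East, Mitchell, and P\'eresse did the same for the pointwise stabiliser of a finite set, the stabiliser of an ultrafilter, and the stabiliser of a partition into finitely many parts of equal cardinality. We give a short, self-contained proof of all four classifications, for $\Omega$ of arbitrary infinite cardinality.

With one exception, each semigroup in the four lists consists of the mappings that preserve, or of those that reflect, a family of subsets of $\Omega$. The family can be read off from the semigroup, and a single exchange lemma reduces its computation to a few lines for each group.
\end{abstract}

\maketitle

\section{Introduction}

A proper subsemigroup $M$ of a semigroup $S$ is \emph{maximal} if no subsemigroup lies strictly between $M$ and $S$. This paper concerns the case where $S$ is the semigroup $\Omega^\Omega$ of all mappings from an infinite set $\Omega$ to itself. Here the maximal subsemigroups containing a sufficiently large group of permutations can sometimes be listed.

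For the symmetric group $\sym(\Omega)$, the list was found by Gavrilov \cite{Gav} when $\Omega$ is countable, and by Pinsker \cite{Pin} in general (Theorem~\ref{symmetric}). East, Mitchell, and P\'eresse \cite{EMP} reproved this result, and found the lists for the pointwise stabiliser of a finite set (Theorem~\ref{finite}), the stabiliser of an ultrafilter (Theorem~\ref{ultra}), and the stabiliser of a finite partition (Theorem~\ref{partition}). Hampenberg and P\'eresse \cite{HP} obtained analogues for the symmetric inverse monoid, using results from \cite{EMP} for the key steps; direct proofs of these analogues for countable sets are given in \cite{Ham}. We know of no proof of Theorems \ref{finite}, \ref{ultra}, and \ref{partition} other than the original one.

The argument in \cite{EMP} takes the four groups in turn. For each of them, an injection with a suitably small image is built by a transfinite induction on its defect, together with constructions particular to the group. A matching surjection is then obtained from a calculus of inverses and assignments of transversals.

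In this paper we prove the four theorems by looking at sets instead. A submonoid $M$ of $\Omega^\Omega$ determines two families: the sets that some element of $M$ maps onto $\Omega$, and the sets into which some element of $M$ maps $\Omega$ injectively. For trivial reasons, $M$ reflects the first family and preserves the second. Each family consists of the supersets of the images of a monoid of injections, and so one lemma about such monoids (Lemma~\ref{exchange}) computes both. This removes the four transfinite inductions, the assignments of transversals, and the study of semigroups of binary relations needed for partitions. The same description shows at once that the listed sets are semigroups, and gives a direct proof of their maximality, so that there is no need to compare them in pairs. No result from the literature is assumed.

Several ingredients have precedents. Pinsker \cite[Sections 1 and 2]{Pin} describes the semigroups $S_1$ and $S_3(\mu)$ below by what is essentially our reflection condition, attributing their maximality to Rosenberg \cite{Ros}. He also uses an extremal choice of defect, and a factorisation like the first one in Proposition~\ref{maximal}. Filters and ideals of subsets are standard tools in the study of maximal subgroups of $\sym(\Omega)$; see \cite{BCPPW, MN}. Placing a permutation between an injection and a surjection, as in Proposition~\ref{reduction}, is a device used in \cite{HRH, EMP, HP}. From \cite{EMP} we take the idea of treating surjections through their inverses, that of making the intersection of an image with a fixed finite set small, and the argument for singular cardinals in Lemma~\ref{fibres}. The proof of Lemma~\ref{miss} is related to that of \cite[Lemma 9.4]{EMP}.

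The theorems are stated in Section~\ref{statements}. In Section~\ref{families} we describe the semigroups by families and prove that they are maximal. Section~\ref{injections} contains the reduction to injective mappings and the exchange lemma. The four proofs are completed in Sections~\ref{proof_symmetric} to~\ref{proof_partition}.

The reduction applies to any maximal subsemigroup containing the symmetric group on a subset of cardinality $|\Omega|$. This suggests the following question, in the notation of Section~\ref{families}.

\begin{question}
For which families $\A$ is $\Refl(\A)$, or $\Pres(\A)$, a maximal subsemigroup of $\Omega^\Omega$?
\end{question}

\section{Statements of the Main Theorems}\label{statements}

Throughout, $\Omega$ is an infinite set, and mappings act on the right. A subset of $\Omega$ is \emph{large} if it has cardinality $|\Omega|$, and is a \emph{moiety} if both it and its complement are large. Given at most $|\Omega|$ large sets, we can choose distinct representatives for them, one at a time. By listing each set $|\Omega|$ times, we can even choose pairwise disjoint large subsets.

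The \emph{fibres} of $f\in\Omega^\Omega$ are the sets $\alpha f^{-1}$ for $\alpha\in\Omega$. A \emph{transversal} of $f$ is a set $B$ containing exactly one point of each non-empty fibre. We write
\[
d(f)=|\Omega\setminus\Omega f|,\qquad c(f)=|\Omega\setminus B|,\qquad
k(f,\nu)=|\set{\alpha\in\Omega}{|\alpha f^{-1}|\geq\nu}|,
\]
noting that $c(f)$ does not depend on the choice of $B$. The cardinal $d(f)$ is the \emph{defect} of $f$. The set of mappings whose image is not large is denoted by $\fin$. We keep the names given to the semigroups in \cite{EMP}.

\subsection{The symmetric group}
For an infinite cardinal $\mu\leq|\Omega|$, let
\begin{align*}
S_1&=\set{f}{c(f)=0\text{ or }d(f)>0}, & S_2&=\set{f}{c(f)>0\text{ or }d(f)=0},\\
S_3(\mu)&=\set{f}{c(f)<\mu\text{ or }d(f)\geq\mu}, & S_4(\mu)&=\set{f}{c(f)\geq\mu\text{ or }d(f)<\mu},\\
S_5&=\set{f}{k(f,|\Omega|)<|\Omega|}, & S_5'&=\set{f}{k(f,\nu)<|\Omega|\text{ for some }\nu<|\Omega|}.
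\end{align*}

\begin{main}[Gavrilov \cite{Gav}, Pinsker \cite{Pin}]\label{symmetric}
A subsemigroup of $\Omega^\Omega$ is maximal and contains $\sym(\Omega)$ if and only if it is one of the following: $S_1$; $S_2$; $S_3(\mu)$ or $S_4(\mu)$ with $\aleph_0\leq\mu\leq|\Omega|$; $S_5$, when $|\Omega|$ is regular; $S_5'$, when $|\Omega|$ is singular.
\end{main}

\subsection{The pointwise stabiliser of a finite set}
We write $\sym(\Omega)_{(\Sigma)}$ for the group of permutations fixing every point of $\Sigma$. For a non-empty finite set $\Gamma\subseteq\Omega$ and an infinite cardinal $\mu$, let
\begin{align*}
F_1(\Gamma,\mu)&=\fin\cup\set{f}{d(f)\geq\mu,\text{ or }\Gamma\not\subseteq\Omega f,\text{ or }(c(f)<\mu\text{ and }\Gamma f^{-1}\subseteq\Gamma)},\\
F_2(\Gamma,\mu)&=\fin\cup\set{f}{c(f)\geq\mu,\text{ or }|\Gamma f|<|\Gamma|,\text{ or }(d(f)<\mu\text{ and }\Gamma f=\Gamma)}.
\end{align*}

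\begin{main}[East, Mitchell, and P\'eresse \cite{EMP}]\label{finite}
Let $\Sigma\subseteq\Omega$ be finite and non-empty. A subsemigroup of $\Omega^\Omega$ is maximal and contains $\sym(\Omega)_{(\Sigma)}$, but not $\sym(\Omega)$, if and only if it is $F_1(\Gamma,\mu)$ or $F_2(\Gamma,\mu)$ with $\emptyset\neq\Gamma\subseteq\Sigma$ and $\aleph_0\leq\mu\leq|\Omega|^+$, where $F_2(\Gamma,\mu)$ is excluded if $|\Gamma|=1$ and $\mu\leq|\Omega|$.
\end{main}

\subsection{The stabiliser of an ultrafilter}
Filters on $\Omega$ are understood not to contain $\emptyset$. The stabiliser $\sym(\Omega)_{\{\F\}}$ of a filter $\F$ consists of the permutations $a$ such that, for all $X\subseteq\Omega$, we have $X\in\F$ if and only if $Xa\in\F$. For an infinite cardinal $\mu$, let
\begin{align*}
U_1(\F,\mu)=\fin\cup\{f:{}& d(f)\geq\mu,\text{ or }\Omega f\notin\F,\\
&\text{or }(c(f)<\mu\text{ and }Xf\notin\F\text{ for all }X\notin\F)\},\\
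U_2(\F,\mu)=\fin\cup\{f:{}& c(f)\geq\mu,\text{ or $f$ is injective on no member of }\F,\\
&\text{or }(d(f)<\mu\text{ and }Xf\in\F\text{ for all }X\in\F)\}.
\end{align*}

\begin{main}[East, Mitchell, and P\'eresse \cite{EMP}]\label{ultra}
Let $\F$ be a non-principal ultrafilter on $\Omega$, and let $\kappa=\min\set{|X|}{X\in\F}$. A subsemigroup of $\Omega^\Omega$ is maximal and contains $\sym(\Omega)_{\{\F\}}$, but not $\sym(\Omega)$, if and only if it is $U_1(\F,\mu)$ or $U_2(\F,\mu)$ with $\kappa<\mu\leq|\Omega|^+$.
\end{main}

\subsection{The stabiliser of a finite partition}
By a \emph{finite partition} we mean a partition $\PP=\{\Sigma_0,\ldots,\Sigma_{n-1}\}$ of $\Omega$ into $n\geq2$ large parts. Its stabiliser $\stab(\PP)$ is the group of permutations that map parts onto parts. To $f\in\Omega^\Omega$ we attach the relation
\[
\rho_f=\set{(i,j)}{\Sigma_if\cap\Sigma_j\text{ is large}}
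\]
on $n=\{0,\ldots,n-1\}$. A relation on $n$ is \emph{total} if its domain is $n$. Let
\begin{align*}
A_1(\PP)&=\set{f}{\rho_f\text{ is a permutation or }\rho_f\text{ is not total}},\\
A_2(\PP)&=\set{f}{\rho_f\text{ is a permutation or }\rho_f^{-1}\text{ is not total}}.
\end{align*}

\begin{main}[East, Mitchell, and P\'eresse \cite{EMP}]\label{partition}
Let $\PP$ be a finite partition of $\Omega$. A subsemigroup of $\Omega^\Omega$ is maximal and contains $\stab(\PP)$, but not $\sym(\Omega)$, if and only if it is $A_1(\PP)$ or $A_2(\PP)$.
\end{main}

\section{Families of subsets and their semigroups}\label{families}

In this section we give a common description of all the above semigroups except $S_5$ and $S_5'$, and use it to decide which are maximal.

A \emph{family} is a non-empty collection $\A$ of large subsets of $\Omega$ that is closed under taking supersets. The family of all large sets is denoted by $\LL$. The mappings that \emph{reflect} $\A$, and those that \emph{preserve} $\A$, form the sets
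\begin{align*}
\Refl(\A)&=\set{f\in\Omega^\Omega}{X\in\A\text{ whenever }Xf\in\A},\\
\Pres(\A)&=\set{f\in\Omega^\Omega}{Xf\in\A\text{ whenever }X\in\A\text{ and $f$ is injective on }X}.
\end{align*}
In the first definition it is also enough to consider sets $X$ on which $f$ is injective, since any $X$ has such a subset with the same image.

Both sets are clearly monoids, and each contains a given subgroup $G$ of $\sym(\Omega)$ precisely when $\A$ is $G$-invariant. Both are proper if $\A\neq\LL$. Indeed, if $X$ is large and $X\notin\A$, then a mapping taking $X$ onto $\Omega$ does not reflect $\A$, and an injection into $X$ does not preserve $\A$.

Write
\begin{gather*}
\C_\mu=\set{X\in\LL}{|\Omega\setminus X|<\mu},\qquad
\F_\Gamma=\set{X\subseteq\Omega}{\Gamma\subseteq X},\\
\LL_\PP=\set{X\subseteq\Omega}{X\cap\Sigma_i\text{ is large for all }i}.
\end{gather*}
Thus $\C_1=\{\Omega\}$ and $\C_{|\Omega|^+}=\LL$. We call the following families \emph{standard}; none of them is $\LL$.
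\begin{itemize}
\item[(a)] $\C_\mu$, where $\mu=1$ or $\aleph_0\leq\mu\leq|\Omega|$.
\item[(b)] $\F\cap\C_\mu$, where $\aleph_0\leq\mu\leq|\Omega|^+$, and either $\F=\F_\Gamma$ for a non-empty finite set $\Gamma$, or $\F$ is a non-principal ultrafilter whose smallest members have cardinality $\kappa<\mu$.
\item[(c)] $\LL_\PP$, where $\PP$ is a finite partition.
\end{itemize}
We will often use the fact that every large set has a large subset outside a given filter: take one of two disjoint large subsets.

\begin{prop}\label{table}
The semigroups of the standard families are as follows, where $\mu$ is infinite.
\[
\begin{array}{c|ccccc}
\A & \C_1 & \C_\mu & \F_\Gamma\cap\C_\mu & \F\cap\C_\mu & \LL_\PP\\ \hline
\Refl(\A) & S_1 & S_3(\mu) & F_1(\Gamma,\mu) & U_1(\F,\mu) & A_2(\PP)\\
\Pres(\A) & S_2 & S_4(\mu) & F_2(\Gamma,\mu) & U_2(\F,\mu) & A_1(\PP)
\end{array}
\]
Those of type {\rm(a)} contain $\sym(\Omega)$, and the others do not.
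\end{prop}

\begin{proof}
If $f$ is injective on $X$, then $X$ lies in a transversal $B$ of $f$, and
\[
|\Omega\setminus X|=c(f)+|B\setminus X|,\qquad |\Omega\setminus Xf|=d(f)+|B\setminus X|.
\]

\noindent\textbf{(a).} By these equations, $f$ fails to reflect $\C_\mu$ exactly when $d(f)<\mu\leq c(f)$, and fails to preserve it exactly when $c(f)<\mu\leq d(f)$. In each case a transversal witnesses the failure.

\medskip\noindent\textbf{(b).} Let $\A=\F\cap\C_\mu$, with $\F$ of either kind. The same equations show that
\begin{equation}\label{balanced}
\text{if $c(f),d(f)<\mu$ and $f$ is injective on $X$, then }X\in\C_\mu\iff Xf\in\C_\mu.
\end{equation}
We also need the following:
\begin{equation}\label{enlarge}
\text{if $D\subseteq C\in\C_\mu$ and $D\notin\F$, then $D\subseteq D'\subseteq C$ for some $D'\in\C_\mu\setminus\F$.}
\end{equation}
To see this, take $D'=C\setminus K$. If $\F=\F_\Gamma$, let $K$ consist of one point of $\Gamma\setminus D$. Otherwise, let $K$ be a member of $\F$ of cardinality $\kappa$ that is disjoint from $D$ and from some large subset of $C$.

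We have $\Omega f\notin\A$ exactly when $f\in\fin$, or $d(f)\geq\mu$, or $\Omega f\notin\F$. Such an $f$ belongs to both $\Refl(\A)$ and $U_1(\F,\mu)$, so suppose that $\Omega f\in\A$. If $f\in U_1(\F,\mu)$, then $f$ reflects $\A$ by \eqref{balanced}. Conversely, let $f$ reflect $\A$. Then its transversals lie in $\A$, and so $c(f)<\mu$. Suppose that $X\notin\F$ but $Xf\in\F$. We may shrink $X$ so that it lies in a transversal, and then enlarge it within that transversal to some $X'\in\C_\mu\setminus\F$, by \eqref{enlarge}. Then $X'f\in\A$ by \eqref{balanced}, a contradiction. Hence $\Refl(\A)=U_1(\F,\mu)$.

Similarly, $f$ has no transversal in $\A$ exactly when $f\in\fin$, or $c(f)\geq\mu$, or $f$ is injective on no member of $\F$. Such an $f$ belongs to both $\Pres(\A)$ and $U_2(\F,\mu)$, so suppose that $B\in\A$ is a transversal of $f$. If $f\in U_2(\F,\mu)$, then $f$ preserves $\A$ by \eqref{balanced}. Conversely, let $f$ preserve $\A$. Then $\Omega f=Bf\in\A$, and so $d(f)<\mu$. Suppose that $X\in\F$ but $Xf\notin\F$, and enlarge $Xf$ within $\Omega f$ to some $D'\in\C_\mu\setminus\F$. The set $B\cap D'f^{-1}$ contains $B\cap X$ and is mapped bijectively onto $D'$. It therefore lies in $\A$ by \eqref{balanced}, while its image does not, a contradiction. Hence $\Pres(\A)=U_2(\F,\mu)$.

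For $\F=\F_\Gamma$, the clauses defining $U_i(\F,\mu)$ translate into those defining $F_i(\Gamma,\mu)$. Only the last clause for $i=1$ needs comment. When $\Gamma\subseteq\Omega f$, the implication $\Gamma\subseteq Xf\Rightarrow\Gamma\subseteq X$ says that every choice of one preimage for each point of $\Gamma$ yields the set $\Gamma$; that is, $\Gamma f^{-1}\subseteq\Gamma$.

\medskip\noindent\textbf{(c).} For a set $X$ on which $f$ is injective, let
\[
\sigma_X=\set{(i,j)}{X\cap\Sigma_i\cap\Sigma_jf^{-1}\text{ is large}}\subseteq\rho_f.
\]
Then $X\in\LL_\PP$ if and only if $\sigma_X$ is total, and $Xf\in\LL_\PP$ if and only if $\sigma_X^{-1}$ is total. Every $\sigma\subseteq\rho_f$ arises in this way: choose pairwise disjoint large sets $Y_{ij}\subseteq\Sigma_if\cap\Sigma_j$ for $(i,j)\in\sigma$, and put into $X$ one preimage in $\Sigma_i$ of each point of $Y_{ij}$.

So $f$ preserves $\LL_\PP$ if and only if every total subrelation of $\rho_f$ has a total inverse. This holds if $\rho_f$ is a permutation or is not total. Conversely, if it holds and $\rho_f$ is total, then every function $n\to n$ contained in $\rho_f$ is a permutation. Two permutations cannot differ at exactly one point, so $\rho_f$ is itself a permutation. Thus $\Pres(\LL_\PP)=A_1(\PP)$, and the same argument for $\rho_f^{-1}$ gives $\Refl(\LL_\PP)=A_2(\PP)$.

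\medskip
Finally, $\C_\mu$ is invariant under $\sym(\Omega)$. A permutation exchanging a moiety in $\F$ with its complement lies in neither $U_i(\F,\mu)$, and a permutation $a$ with $\rho_a=n\times n$ lies in neither $A_i(\PP)$.
\end{proof}

\begin{prop}\label{maximal}
If $\A$ is standard, then $\Refl(\A)$ and $\Pres(\A)$ are maximal subsemigroups of $\Omega^\Omega$, except that $F_2(\{\gamma\},\mu)$ is not maximal when $\mu\leq|\Omega|$.
\end{prop}

\begin{proof}
In the exceptional case, $F_2(\{\gamma\},\mu)$ is contained in $S_4(\mu)$, and properly so since it does not contain $\sym(\Omega)$.

Given $X\in\A$, we first find a bijection $e:\Omega\to X$ such that $e\in\Pres(\A)$ and $e'\in\Refl(\A)$, where $e'$ is $e^{-1}$ on $X$ and the identity elsewhere. For any such bijection, $c(e)=d(e')=0$ and $d(e)=c(e')=|\Omega\setminus X|$. So, by Proposition~\ref{table}, any $e$ will do for type (a). For type (b), choose $E\in\F$ with $E\subseteq X$ and $X\setminus E$ large, and let $e$ fix $E$ pointwise. Then neither $e$ nor $e'$ changes the intersection of a set with $E$, and so neither affects membership of $\F$. For type (c), let $e$ map each $\Sigma_i$ onto $X\cap\Sigma_i$, so that $\rho_e$ and $\rho_{e'}$ are the identity.

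Let $h\notin\Refl(\A)$, say $Y\notin\A$ and $X=Yh\in\A$. Then $Yhe'=\Omega$, so every mapping has the form $vhe'$ with $\Omega v\subseteq Y$. Such a $v$ reflects $\A$ vacuously. Hence $\Refl(\A)$ and $h$ generate $\Omega^\Omega$.

Let $h\notin\Pres(\A)$, say $h$ is injective on $X\in\A$ and $Y=Xh\notin\A$. Then $eh$ is a bijection from $\Omega$ to $Y$. Every mapping will have the form $ehv$ with $v\in\Pres(\A)$ once we show that any $v:Y\to\Omega$ extends to an element of $\Pres(\A)$. We give $v$ a constant value $\omega$ on $\Omega\setminus Y$.
\begin{itemize}
\item If every member of $\A$ has at least two points outside $Y$, take any $\omega$.
\item If some $\beta\in Y$ lies in every member of $\A$, take $\omega=\beta v$.
\end{itemize}
In both cases $v$ is injective on no member of $\A$, and so preserves $\A$ vacuously. The first case covers the families closed under deleting a point, and the second covers $\C_1$. Together they cover $\F_\Gamma\cap\C_\mu$, unless $\Gamma=\{\gamma\}$ and $\gamma\notin Y$. In that event $\mu=|\Omega|^+$, the exception having been set aside, and we take $\omega=\gamma$.
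\end{proof}

\section{Images of injective mappings}\label{injections}

In this section we reduce the four theorems to a question about monoids of injections, and prove the lemma that answers it. We begin with the one semigroup not yet treated. Let
\[
S_5^*=\set{f\in\Omega^\Omega}{k(f,\nu)<|\Omega|\text{ for some infinite regular }\nu\leq|\Omega|}.
\]
Since $k(f,\nu)$ is non-increasing in $\nu$, this is $S_5$ when $|\Omega|$ is regular and $S_5'$ when $|\Omega|$ is singular. Call a subsemigroup of $\Omega^\Omega$ \emph{rich} if every injective partial mapping on $\Omega$ extends to one of its elements.

\begin{lem}\label{fibres}
The set $S_5^*$ is a rich proper subsemigroup of $\Omega^\Omega$, and it contains every other. In particular, it is maximal and contains $\sym(\Omega)$.
\end{lem}

\begin{proof}
Let $\nu$ be infinite and regular. If $|\alpha(fg)^{-1}|\geq\nu$, then either $|\alpha g^{-1}|\geq\nu$, or $\alpha=\beta g$ for some $\beta$ with $|\beta f^{-1}|\geq\nu$. So $k(fg,\nu)\leq k(f,\nu)+k(g,\nu)$, and $S_5^*$ is a semigroup. It omits the mappings all of whose fibres are large. It is rich because extending an injective partial mapping by the identity gives fibres of size at most $2$.

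Let $M$ be rich and let $h\in M\setminus S_5^*$. It suffices to find $g\in M$ with all fibres large, for then every mapping is $vg$ for some injection $v$, and $v\in M$. For each infinite regular $\nu\leq|\Omega|$, the set $B_\nu=\set{\alpha}{|\alpha h^{-1}|\geq\nu}$ is large. Following $h$ by an element of $M$ that maps $B_\nu$ bijectively onto $\Omega$, we obtain $h_\nu\in M$ whose fibres all have size at least $\nu$. If $|\Omega|$ is regular, take $g=h_{|\Omega|}$.

Otherwise, let $\lambda$ be the cofinality of $|\Omega|$, and let $\nu_\xi$ ($\xi<\lambda$) be infinite regular cardinals with supremum $|\Omega|$. For $(\alpha,\xi)\in\Omega\times\lambda$, choose distinct points $\beta_{\alpha,\xi}\in B_{\nu_\xi}$ and distinct points $\gamma_{\alpha,\xi}\in\alpha h_\lambda^{-1}$. Some $p\in M$ sends each $\beta_{\alpha,\xi}$ to $\gamma_{\alpha,\xi}$. Every fibre of $g=hph_\lambda$ then has size at least $\nu_\xi$ for all $\xi$, as required.
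\end{proof}

Let $G$ be a subgroup of $\sym(\Omega)$. A set is \emph{free} (for $G$) if $G$ contains every permutation that fixes its complement pointwise. For a monoid $T$ of injective mappings on $\Omega$, define the family
\[
\A(T)=\set{X\subseteq\Omega}{\Omega t\subseteq X\text{ for some }t\in T}.
\]

\begin{prop}\label{reduction}
Suppose that some large set is free for $G$, and let $M\neq S_5^*$ be a maximal subsemigroup of $\Omega^\Omega$ containing $G$. Then $M=\Refl(\A(T))$ or $M=\Pres(\A(T))$ for some monoid $T\supseteq G$ of injections with $\A(T)\neq\LL$.
\end{prop}

\begin{proof}
Both
\[
T_1=\set{s\in\Omega^\Omega}{sg=1\text{ for some }g\in M}\quad\text{and}\quad T_2=\set{f\in M}{f\text{ is injective}}
\]
are monoids of injections containing $G$. A set $X$ lies in $\A(T_1)$ if and only if $Xg=\Omega$ for some $g\in M$, and so $M\subseteq\Refl(\A(T_1))$. If $\Omega f\subseteq X$ with $f\in T_2$, and $h\in M$ is injective on $X$, then $fh\in T_2$ and $\Omega fh\subseteq Xh$. So $M\subseteq\Pres(\A(T_2))$. If either family differs from $\LL$, then the corresponding inclusion is an equality, by maximality.

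Suppose that both families are $\LL$, and split a large free set into large sets $X$ and $Y$. Choose $f\in T_2$ with $\Omega f\subseteq X$, and $s\in T_1$ and $g\in M$ with $\Omega s\subseteq Y$ and $sg=1$. Given an injective partial mapping $p$, let $a\in G$ exchange $\alpha f$ and $\alpha ps$ for each $\alpha$ in the domain of $p$, and fix all other points. Then $fag\in M$ extends $p$. Thus $M$ is rich, and Lemma~\ref{fibres} gives $M=S_5^*$, a contradiction.
\end{proof}

From now on, $G$ is one of the four groups of Section~\ref{statements}. The following sets are free: all sets, for $\sym(\Omega)$; the sets disjoint from $\Sigma$, for $\sym(\Omega)_{(\Sigma)}$; the sets not in $\F$, for $\sym(\Omega)_{\{\F\}}$; and the subsets of a part, for $\stab(\PP)$. So Proposition~\ref{reduction} applies, and it remains to compute $\A=\A(T)$ for an arbitrary monoid $T\supseteq G$ of injections.

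Note that $Xt\in\A$ whenever $X\in\A$ and $t\in T$. Let $\mu\leq|\Omega|^+$ be the least cardinal greater than $d(t)$ for all $t\in T$, so that
\[
\A\subseteq\C_\mu.
\]
Since $d(t^2)=2d(t)$, either $\mu=1$ or $\mu$ is infinite. If $\mu=1$, then $\A=\C_1$. \emph{In all the remaining computations of $\A$ we therefore assume that $\mu$ is infinite.}

\begin{lem}\label{miss}
If $t\in T$, $W$ is large, and $\nu<\mu$, then $|W\setminus\Omega st|\geq\nu$ for some $s\in T$.
\end{lem}

\begin{proof}
If $W\setminus\Omega t$ is large, take $s=1$. Otherwise $Wt^{-1}$ is large, and it is enough for $\Omega s$ to omit $\nu$ points of $Wt^{-1}$. So we may assume that $t=1$.

There exist $s\in T$ and a free set $V$ such that $V\cap W$ is large and $|V\setminus\Omega s|\geq\nu$:
\begin{itemize}
\item For $\sym(\Omega)_{(\Sigma)}$, allowing $\Sigma=\emptyset$, take $d(s)\geq\nu+|\Sigma|$ and $V=\Omega\setminus\Sigma$.
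\item For $\sym(\Omega)_{\{\F\}}$, take $d(s)\geq2\nu$. One of two disjoint $\nu$-element subsets of $\Omega\setminus\Omega s$ is not in $\F$. Let $V$ be its union with a large subset of $W$ not in $\F$.
\item For $\stab(\PP)$, let $V$ be a part with $V\cap W$ large, and take $d(s)\geq n\nu$. Then $\Omega s$ omits $\nu$ points of some part. Multiplying $s$ on the right by an element of $G$, we can make this part $V$.
\end{itemize}
Choose $D\subseteq V\setminus\Omega s$ with $|D|=\nu$. If $D\cap W$ is large, then $s$ is as required. Otherwise, some $a\in G$ exchanges $D$ with a subset of the large set $(V\cap W)\setminus D$, and $sa$ is as required.
\end{proof}

\begin{lem}[Exchange lemma]\label{exchange}
Let $X\in\A$ and $Y\in\C_\mu$. If $(X\setminus Y)\cup W$ is free for some large $W\subseteq Y$, then $Y\in\A$.
\end{lem}

\begin{proof}
Choose $t\in T$ with $\Omega t\subseteq X$. Since $|X\setminus Y|<\mu$, Lemma~\ref{miss} allows us to assume that $|W\setminus\Omega t|\geq|X\setminus Y|$. Let $a\in G$ exchange $X\setminus Y$ with a subset of $W\setminus\Omega t$, and fix all other points. Then $\Omega ta\subseteq Y$.
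\end{proof}

\section{The symmetric group -- the proof of Theorem \ref{symmetric}}\label{proof_symmetric}

Let $G=\sym(\Omega)$. Every set is free, so Lemma~\ref{exchange} with $X=\Omega$ gives $\A=\C_\mu$. By Propositions~\ref{reduction} and~\ref{table}, a maximal subsemigroup containing $G$ is one of $S_1$, $S_2$, $S_3(\mu)$, $S_4(\mu)$, and $S_5^*$. Conversely, these contain $G$ and are maximal, by Proposition~\ref{maximal} and Lemma~\ref{fibres}. \qed

\section{Pointwise stabilisers of finite sets -- the proof of Theorem \ref{finite}}\label{proof_finite}

Let $G=\sym(\Omega)_{(\Sigma)}$ and let $\Gamma=\bigcap_{t\in T}\Omega t$. For $\alpha\notin\Sigma$, Lemma~\ref{exchange} with $X=\Omega$ gives $\Omega\setminus\{\alpha\}\in\A$. Hence $\Gamma\subseteq\Sigma$.

Choose $t\in T$ such that $\Delta=\Omega t\cap\Sigma$ is as small as possible. For every $s\in T$ we have $\Omega st\subseteq\Omega t$, and so minimality forces $\Delta\subseteq\Omega st$, that is, $\Delta t^{-1}\subseteq\Omega s$. Therefore
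\[
\Delta t^{-1}\subseteq\Gamma\subseteq\Delta.
\]
The outer sets have the same finite size, so $\Gamma=\Delta$. Now if $\Gamma\subseteq Y\in\C_\mu$, then $\Omega t\setminus Y$ is disjoint from $\Sigma$, and Lemma~\ref{exchange} with $X=\Omega t$ and $W=Y\setminus\Sigma$ gives $Y\in\A$. Thus $\A=\C_\mu$ if $\Gamma=\emptyset$, and $\A=\F_\Gamma\cap\C_\mu$ otherwise.

By Propositions~\ref{reduction} and~\ref{table}, a maximal subsemigroup containing $G$ but not $\sym(\Omega)$ is therefore $F_1(\Gamma,\mu)$ or $F_2(\Gamma,\mu)$ with $\emptyset\neq\Gamma\subseteq\Sigma$ and $\aleph_0\leq\mu\leq|\Omega|^+$. All of these contain $G$ but not $\sym(\Omega)$, and Proposition~\ref{maximal} says which of them are maximal. \qed

\section{The stabiliser of an ultrafilter -- the proof of Theorem \ref{ultra}}\label{proof_ultra}

Let $G=\sym(\Omega)_{\{\F\}}$. Every $Y\in\C_\mu$ has a large subset $W\notin\F$, and the union of two sets outside $\F$ is outside $\F$. So Lemma~\ref{exchange} shows that $Y\in\A$ whenever $X\setminus Y\notin\F$ for some $X\in\A$. Taking $X=\Omega$ gives $\F\cap\C_\mu\subseteq\A$. If this inclusion is strict, we may instead take $X\in\A\setminus\F$, which gives $\A=\C_\mu$. Thus $\A$ is $\C_\mu$ or $\F\cap\C_\mu$, and these families coincide when $\mu\leq\kappa$.

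By Propositions~\ref{reduction} and~\ref{table}, a maximal subsemigroup containing $G$ but not $\sym(\Omega)$ is therefore $U_1(\F,\mu)$ or $U_2(\F,\mu)$ with $\kappa<\mu\leq|\Omega|^+$. All of these contain $G$ but not $\sym(\Omega)$, and are maximal by Proposition~\ref{maximal}. \qed

\section{The stabiliser of a finite partition -- the proof of Theorem \ref{partition}}\label{proof_partition}

Let $G=\stab(\PP)$, and write $\Sigma_J=\bigcup_{i\in J}\Sigma_i$ for $J\subseteq n$. Then
\begin{equation}\label{parts}
\text{if $\Sigma_J\in\A$, $Y\in\C_\mu$, and $Y\cap\Sigma_i$ is large for all $i\in J$, then $Y\in\A$.}
\end{equation}
Indeed, starting from $\Sigma_J\cup Y$, we can delete the sets $\Sigma_i\setminus Y$ ($i\in J$) one at a time, by Lemma~\ref{exchange} with $W=Y\cap\Sigma_i$. Taking $J=n$ gives $\LL_\PP\cap\C_\mu\subseteq\A$. If $\mu\leq|\Omega|$, then $\C_\mu\subseteq\LL_\PP$, and so $\A=\C_\mu$.

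Suppose that $\mu=|\Omega|^+$, so that $\LL_\PP\subseteq\A$, and that $\A\neq\LL_\PP$. Then there are $t\in T$ and $j\in n$ such that $\Omega t\cap\Sigma_j$ is not large. Choose $\varphi:n\to n$ such that $\Sigma_i\cap\Sigma_{i\varphi}t^{-1}$ is large for every $i$. Since $\varphi$ omits the value $j$, it is not injective.

Let $J$ be of least size with $\Sigma_J\in\A$. If $|J|\geq2$, then, as $G$ permutes the parts arbitrarily, we may assume that $\varphi$ is not injective on $J$. By \eqref{parts} we have $\Sigma_{J\varphi}t^{-1}\in\A$, and applying $t$ gives $\Sigma_{J\varphi}\in\A$, contrary to the choice of $J$. So $|J|=1$. Hence every part lies in $\A$, and \eqref{parts} gives $\A=\LL$.

We have shown that $\A$ is $\C_\mu$ or $\LL_\PP$. By Propositions~\ref{reduction} and~\ref{table}, a maximal subsemigroup containing $G$ but not $\sym(\Omega)$ is therefore $A_1(\PP)$ or $A_2(\PP)$. Both contain $G$ but not $\sym(\Omega)$, and are maximal by Proposition~\ref{maximal}. \qed

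\end{document}
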